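# Optimal sample complexity for convex optimization with expectation constraints, without constraint qualification

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cooperative stochastic approximation method of Lan and Zhou solves a convex program with an expectation constraint to accuracy $\varepsilon$ using order $\varepsilon^{-4}$ samples. Later methods come within logarithmic factors of $\varepsilon^{-2}$, or attain $\varepsilon^{-2}$ with constants that depend on a Slater margin or a Lagrange multiplier. We show that, with $m$ constraints and failure probability $\delta$, the minimax sample complexity is $\Theta(\varepsilon^{-2}\log(m/\delta))$. Beyond convexity and a bounded domain, we assume only feasibility and second moments. We also give a first-order method that uses each sample once and, for fixed $m$, makes $O(\varepsilon^{-2}(\log\log(1/\varepsilon)+\log(1/\delta)))$ oracle calls. Its anytime version has error $O(\sqrt{\log\log n/n})$ simultaneously for all $n$, and this rate is optimal.

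## 1. Introduction

### 1.1 Setting

Let $X\subset\mathbb R^d$ be compact and convex, let $m\ge1$, and let $\xi$ be a random element with unknown law. For $i=0,\dots,m$, let $G_i(\cdot,\xi)$ be convex on $X$ with a subgradient $G_i'(x,\xi)$ at every $x\in X$. Both $G_i$ and $G_i'$ are jointly measurable, and $g_i(x)=\mathbb E\,G_i(x,\xi)$ is finite. Write $f=g_0$ and $g_+=\max\{0,g_1,\dots,g_m\}$. The problem and the error measure are

$$f^*=\min\{f(x):x\in X,\ g_1(x)\le0,\dots,g_m(x)\le 0\},\qquad \operatorname{err}(x)=\max\{f(x)-f^*,\,g_+(x)\}.$$

As in [1], we are given a norm $\|\cdot\|$ and the Bregman distance $V$ of a continuously differentiable function that is 1-strongly convex on $X$. Fix $x_0\in X$ and $R>0$ such that $V(x_0,x)\le R^2/2$ on $X$. Put $N(x,\xi)=\max_{0\le i\le m}\|G_i'(x,\xi)\|_*$. With $M$ and $\sigma$ known, we assume:

* **(A1)** The problem is feasible.
* **(A2)** $\mathbb E\,N(x,\xi)^2\le M^2$ for every $x\in X$.
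* **(A3)** $\operatorname{Var}G_i(x_0,\xi)\le\sigma^2$ for $i=1,\dots,m$, at the single point $x_0$.

For $m=1$, the light-tail assumptions of [1] imply (A2) and (A3). In the notation of that paper, one can take $M^2=M_F^2+M_G^2$ and $R=\sqrt2D_X$.

A *sample* is an independent copy of $\xi$. It may be stored and reused. An *oracle call* evaluates all $G_i$ and $G_i'$ at one pair $(x,\xi)$. A method is *streaming* if every call uses a fresh sample.

Throughout, $C$, $c$ and the constants in $O(\cdot)$ and $\Theta(\cdot)$ are absolute, unless a parameter is said to be fixed. We write

$$S=MR+\sigma,\qquad \operatorname{LL}(t)=\log\log(16+t).$$

### 1.2 Previous results

Lan and Zhou [1, Theorem 11 of the corrected arXiv version] treat $m=1$ without a constraint qualification. They use $O(M^2R^2\varepsilon^{-2}\log^2(1/\delta))$ iterations, each with $O(\sigma^2\varepsilon^{-2}\log^2(1/\delta))$ samples. The total is of order $\varepsilon^{-4}$. Luo et al. [2] reduce this to $\tilde O(\varepsilon^{-3})$ by variance reduction.

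*With a constraint qualification*, Yu, Neely and Wei [3] and Boob, Deng and Lan [4] obtain order $\varepsilon^{-2}$ in expectation. Lin, Nadarajah, Soheili and Yang [5] obtain this order, up to logarithms, with high probability. These bounds grow polynomially with an inverse Slater margin, a multiplier norm or a similar condition number. None of these quantities is bounded under (A1)–(A3).

*Without a constraint qualification*, the best results I know come from online learning.

* Yu, Lee and Lee [6] treat one stochastic constraint with bounded values and subgradients. Their high-probability regret and violation have leading orders $\sqrt T$ and $\sqrt T\log(T/\delta)$. Averaging the iterates gives order $\varepsilon^{-2}\log^2(1/(\varepsilon\delta))$ samples.
* Aggarwal [7] obtains a bound of order $\sqrt{T\log T}$ in an online model with noisy constraint values. This corresponds to $\varepsilon^{-2}\log(1/\varepsilon)$ samples. He also shows that square-root regret forces the logarithm in that model.

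The classical route of bisecting on $f^*$ and solving a stochastic saddle-point problem at each level also loses at least a factor $\log(1/\varepsilon)$.

### 1.3 New results

Let $0<\varepsilon\le MR$ and $0<\delta\le1/2$.

**Theorem 1 (minimax sample complexity).**

(a) Under (A1)–(A3), there is a method that returns $\hat x\in X$ with $\mathbb P(\operatorname{err}(\hat x)\le\varepsilon)\ge1-\delta$ and uses at most

$$C\,\frac{S^2}{\varepsilon^2}\log\frac m\delta \tag{1}$$

samples.

(b) If $\varepsilon\le MR/32$ and $\delta\le1/16$, every method with this guarantee needs a budget of at least $cS^2\varepsilon^{-2}\log(m/\delta)$ samples. This holds already for $d=1$, affine $G_i$ and $N\le M$.

Let $\Lambda$ be the least nonnegative number such that $f+\Lambda g_+\ge f^*$ on $X$, with $\Lambda=\infty$ if there is none. If a Lagrange multiplier $\lambda^*$ exists, then $\Lambda\le\|\lambda^*\|_1$.

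**Theorem 2 (streaming method).** Under (A1)–(A3), there is a streaming first-order method, which does not know $\Lambda$, with the following guarantee. With probability at least $1-\delta$, it returns $\hat x$ with $\operatorname{err}(\hat x)\le\varepsilon$ after at most

$$C\,\frac{S^2}{\varepsilon^2}\left[\log(2m)\,\operatorname{LL}\!\left(\min\left\{\Lambda,\frac{MR}{\varepsilon}\right\}\right)+\log\frac1\delta\right] \tag{2}$$

oracle calls. It never exceeds the bound (2) with $\Lambda=\infty$.

In general, the method of Theorem 1 solves auxiliary deterministic convex programs. If $N\le M$ everywhere, it has a first-order implementation that uses (1) samples and at most (2) oracle calls, with $\Lambda=\infty$.

**Theorem 3 (optimal anytime rate).**

(a) There is a streaming first-order method whose output $\hat x_n$ after $n$ calls satisfies, with probability at least $1-\delta$,

$$\operatorname{err}(\hat x_n)\le CS\sqrt{\frac{\log(2m)\operatorname{LL}(n)+\log(1/\delta)}{n}}\qquad\text{for all }n\ge1 .$$

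(b) Suppose a method computes $\hat x_n$ from the first $n$ samples, and numbers $\varepsilon_n$ satisfy $\mathbb P(\operatorname{err}(\hat x_n)\le\varepsilon_n\text{ for all }n)\ge1/2$ on every instance with $m=1$. Then $\limsup_n\varepsilon_n\sqrt{n/\log\log n}\ge cS$.

A full logarithm returns if one asks for small *expected* error. The lower bound in the next statement is an offline, $m$-constraint counterpart of the phenomenon found in [7].

**Corollary 4.** For $\varepsilon\le MR/32$, the minimax number of samples needed for $\mathbb E\operatorname{err}(\hat x)\le\varepsilon$ is $\Theta(S^2\varepsilon^{-2}\log(mMR/\varepsilon))$. For fixed $m$, the streaming method attains it.

For fixed $m$, Theorem 2 matches the lower bound of Theorem 1 whenever $\delta\le1/\log(MR/\varepsilon)$. I do not determine whether the $\operatorname{LL}$ term in the number of *oracle calls* is necessary for a single prescribed $\varepsilon$. Theorem 1 removes it from the number of samples.

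### 1.4 Approach and credits

Minimizing $f+\lambda g_+$ to accuracy $\lambda\varepsilon$ costs order $\varepsilon^{-2}$ for every $\lambda\ge1$. For large $\lambda$, the resulting objective error $\lambda\varepsilon$ is too big. We cancel it by mixing in a point that is infeasible but has objective value below $f^*$.

This works once the penalty at which the violation falls to order $\varepsilon$ is known *within a constant factor*. There are only $O(\log(1/\varepsilon))$ candidate scales, and they are ordered. A noisy binary search over them gives Theorem 2. The same ordering means that an empirical problem identifies the scale as soon as four fixed optimal values are estimated well. This gives Theorem 1.

The proofs use several known ideas.

* Saddle-point mirror descent and its auxiliary sequence are from [8]. Gradient truncation is from [9], and the median of means is from [10].
* Weighted-median search goes back to [11]; see also [12].
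* Mixing two Lagrangian solutions is classical; see, for example, [13], where the two multipliers are nearly equal.
* Carmon and Hinder [14] bisect on a logarithmic scale to tune step sizes. Lawrence et al. [15] distinguish samples from oracle calls in that setting.
* Dimension-free bounds on empirical optimal values appear in [16].
* The proof of Theorem 3(b) follows the idea of Farrell [17].

## 2. Preliminaries

Divide the norm by $R$, $V$ by $R^2$, and all $G_i$ by $MR$. From now on $M=R=1$ and $S=1+\sigma$. Then $\|x-x_0\|\le1$ on $X$. Each $g_i$ is 1-Lipschitz, since $\mathbb E\,G_i'(x,\xi)$ is a subgradient of norm at most 1. Our methods are unaffected by adding a constant to $G_0$, so we take $f(x_0)=0$. Set

$$\eta=\varepsilon/31,\qquad K=\lceil\log_2(1/\eta)\rceil,\qquad\lambda_j=2^j .$$

Let $Y$ be the probability simplex in $\mathbb R^{m+1}$, with the $\ell_1$ norm and with relative entropy as its Bregman distance. Below, $Z$ denotes either $X$ with starting point $z_1=x_0$, or $Y$ with $z_1$ uniform. Both sets have diameter at most 2. The parameters $L,n,\gamma$ always satisfy

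$$L\ge\max\{1,\log(m+1)\},\qquad n\ge L,\qquad\gamma=\sqrt{L/n}.$$

We use three standard facts.

**Mirror descent** [8, Lemma 2.1]. For any vectors $a_t$, the iterates $z_{t+1}=\arg\min_{z\in Z}\{\gamma\langle a_t,z\rangle+V(z_t,z)\}$ satisfy

$$\gamma\sum_{t=1}^n\langle a_t,z_t-z\rangle\le L+\frac{\gamma^2}2\sum_{t=1}^n\|a_t\|_*^2\qquad\text{for all }z\in Z. \tag{3}$$

**Median of means** [10]. The mean of a real random variable with variance at most $v$ can be estimated within $\eta$, with probability at least $1-p$, from $O((1+v/\eta^2)\log(2/p))$ independent copies.

**A martingale bound.** Write $\mathbb E_t$ for expectation given the past before step $t$. If adapted variables satisfy $W_t\le b$, $\mathbb E_tW_t\le b\gamma^2$ and $\mathbb E_tW_t^2\le b^2\gamma^2$ for some $b>0$, then

$$\mathbb P\Big(\sum_{t=1}^nW_t>3bL\Big)\le e^{-L}. \tag{4}$$

Indeed, $e^u\le1+u+u^2$ for $u\le1$, so $\mathbb E_te^{W_t/b}\le e^{2\gamma^2}$. Markov's inequality and $n\gamma^2=L$ give (4).

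**Lemma 5.** Let $a_t$ be adapted vectors with $\mathbb E_t\|a_t\|_*^2\le4$. Run mirror descent on $Z$ with $\tilde a_t=a_t\mathbf 1\{\|a_t\|_*\le1/\gamma\}$. With probability at least $1-e^{-L}$,

$$\max_{z\in Z}\frac1n\sum_{t=1}^n\langle\mathbb E_ta_t,z_t-z\rangle\le38\gamma .$$

*Proof.* Put $\mu_t=\mathbb E_t\tilde a_t$ and $e_t=\mu_t-\tilde a_t$. Then

$$\|\mu_t\|_*\le\min\{2,1/\gamma\},\qquad\|\mu_t-\mathbb E_ta_t\|_*\le4\gamma,\qquad\|e_t\|_*^2\le2\|\tilde a_t\|_*^2+8 .$$

Let $z_t'$ be the mirror descent iterates driven by $e_t$. Decompose

$$\langle\mu_t,z_t-z\rangle=\langle\tilde a_t,z_t-z\rangle+\langle e_t,z_t'-z\rangle+\langle e_t,z_t-z_t'\rangle .$$

Applying (3) twice gives, for all $z$,

$$\gamma\sum_t\langle\mu_t,z_t-z\rangle\le6L+\sum_tW_t,\qquad W_t=\tfrac32\gamma^2\|\tilde a_t\|_*^2+\gamma\langle e_t,z_t-z'_t\rangle .$$

Here $W_t\le 11/2$ and $\mathbb E_tW_t\le6\gamma^2$. The conditional variance of $\langle\tilde a_t,z_t-z_t'\rangle$ is at most 16, so $\mathbb E_tW_t^2\le18\gamma^2+32\gamma^2$. By (4) with $b=8$, we have $\sum_tW_t\le24L$ with probability at least $1-e^{-L}$. Replacing $\mu_t$ by $\mathbb E_ta_t$ adds at most $8n\gamma^2=8L$. Divide the total $38L$ by $\gamma n$. ∎

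## 3. The penalty problem

### 3.1 Constraint values are needed at one point only

Both methods begin by estimating all $g_i(x_0)$, $i\ge1$, within $\eta$, with total failure probability $\delta/5$. By the median of means, this takes $O((1+\sigma^2/\eta^2)\log(m/\delta))$ calls. Subtract $\eta$ from the $i$-th estimate, clip the result to $[-1,1]$, and call it $b_i$. Define

$$h_i(x)=b_i+g_i(x)-g_i(x_0),\qquad h=\max\{0,h_1,\dots,h_m\}.$$

If the estimates are accurate, then

$$g_+-2\eta\le h\le g_+\quad\text{on }X. \tag{5}$$

Without clipping, this is immediate. Clipping from above does not occur, because feasibility gives $g_i(x_0)\le1$. If clipping from below occurs, then $h_i\le0$ on $X$ both before and after clipping, so $h$ is unchanged.

Through Section 6, we condition on $b_1,\dots,b_m$ and assume (5).

For $x\in X$, a fresh sample $\xi$ and an independent uniform $U\in[0,1]$, put

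$$H_i(x)=b_i+\langle G_i'(x_0+U(x-x_0),\xi),\,x-x_0\rangle,\qquad i=1,\dots,m .$$

This takes one oracle call. The restriction of $g_i$ to $[x_0,x]$ is convex and Lipschitz, so its increment is the integral of any subgradient selection. Together with (A2), this gives

$$\mathbb EH_i(x)=h_i(x),\qquad\operatorname{Var}H_i(x)\le1,\qquad\mathbb E\max_i|H_i(x)|^2\le4. \tag{6}$$

### 3.2 Two subroutines

Let $q(\lambda)=\min_X(f+\lambda h)$. Call $x\in X$ *$j$-accurate* if

$$f(x)+\lambda_jh(x)\le q(\lambda_j)+\lambda_j\eta .$$

**Lemma 6.** Each of the following tasks can be done, with failure probability at most $p$, using $O(\eta^{-2}\log(2m/p))$ streaming calls.

* $\mathrm{Viol}(x)$: return $\rho\ge0$ with $|\rho-h(x)|\le\eta$.
* $\mathrm{Solve}(j)$, for any $j\ge0$: return a $j$-accurate point.

*Proof.* For $\mathrm{Viol}$, apply the median of means to each $H_i(x)$ with failure probability $p/m$. Return the maximum of zero and the $m$ estimates.

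For $\mathrm{Solve}$, let $\lambda=\lambda_j$ and define on $X\times Y$

$$\mathcal L_\lambda(x,y)=f(x)/\lambda+\sum_{i=1}^my_ih_i(x).$$

Then $\max_y\mathcal L_\lambda(x,y)=f(x)/\lambda+h(x)$. Take $L=\log(2(m+1)/p)$ and $n=\lceil(76/\eta)^2L\rceil$. Run the iteration of Lemma 5 on $X$ and $Y$ simultaneously, with the respective vectors

$$G_0'(x_t,\xi_t)/\lambda+\sum_{i=1}^my_{t,i}G_i'(x_t,\xi_t)\qquad\text{and}\qquad-(H_1(x_t),\dots,H_m(x_t),0).$$

Each step takes two calls. Since $\lambda\ge1$, (A2) and (6) show that both vectors have conditional second moment at most 4. Their conditional means are a subgradient of $\mathcal L_\lambda(\cdot,y_t)$ at $x_t$ and the gradient of $-\mathcal L_\lambda(x_t,\cdot)$.

Add the two conclusions of Lemma 5 and use convexity. With probability at least $1-p$, the averaged iterates satisfy

$$\mathcal L_\lambda(\bar x,y)-\mathcal L_\lambda(x,\bar y)\le76\gamma\le\eta\qquad\text{for all }x,y .$$

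Since $\min_x\mathcal L_\lambda(x,\bar y)\le q(\lambda)/\lambda$, the point $\bar x$ is $j$-accurate. ∎

### 3.3 Slopes of the penalty function

The function $q$ is concave and nondecreasing, and $\lambda_{j+1}-\lambda_j=\lambda_j$. Hence the slopes

$$s_j=\frac{q(\lambda_{j+1})-q(\lambda_j)}{\lambda_j}$$

are nonnegative and nonincreasing in $j$. For $a>0$, define

$$\kappa(a)=\min\{j\in\{0,\dots,K\}:\ s_j\le a\eta\ \text{ or }\ j=K\}.$$

This index is nonincreasing in $a$.

**Lemma 7.** If $x$ is $j$-accurate, then:

(i) $h(x)\ge s_j-\eta$;

(ii) $h(x)\le s_{j-1}+2\eta$, provided $j\ge1$;

(iii) $f(x)-f^*\le\lambda_j(\eta-h(x))$.

Moreover:

(iv) $s_j\le2\eta$ whenever $\lambda_j\ge\min\{\Lambda,1/\eta\}$. In particular, $s_{\kappa(a)}\le a\eta$ for $a\ge2$.

*Proof.* Parts (i) and (ii) follow from

$$q(\lambda_{j+1})\le f(x)+2\lambda_jh(x)\le q(\lambda_j)+\lambda_j(\eta+h(x)),$$

$$q(\lambda_{j-1})\le f(x)+\lambda_{j-1}h(x)\le q(\lambda_j)+\lambda_{j-1}(2\eta-h(x)).$$

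By (5), $h$ vanishes at an optimal solution. Hence $q\le f^*$, which gives (iii).

For (iv), $|f|\le1$ gives $-1\le q\le f^*\le1$, so $s_j\le2/\lambda_j$. This settles the case $\lambda_j\ge1/\eta$. If $\lambda_j\ge\Lambda$, then (5) gives

$$f+\lambda_jh\ge f+\Lambda(g_+-2\eta)\ge f^*-2\Lambda\eta .$$

Thus $s_j\le2\Lambda\eta/\lambda_j\le2\eta$. ∎

## 4. A rough penalty scale suffices

Call an integer $k\ge0$ *admissible* if

$$\kappa(11)-1\le k\le\kappa(4)+1 .$$

Given $k$, the procedure $\mathrm{Finish}(k)$ runs as follows. Each subroutine uses fresh samples and failure probability $\delta/5$.

1. Compute $x^+=\mathrm{Solve}(k+2)$. If $k\le1$, return $\hat x=x^+$.
2. Otherwise compute $x^-=\mathrm{Solve}(k-2)$ and $\rho=\mathrm{Viol}(x^-)$. Return
$$\hat x=\alpha x^-+(1-\alpha)x^+,\qquad\alpha=\min\Big\{1,\frac{16\eta}{\rho+14\eta}\Big\}.$$

**Proposition 8.** $\mathrm{Finish}(k)$ uses $O(\eta^{-2}\log(m/\delta))$ calls. If $k$ is admissible, then $\operatorname{err}(\hat x)\le\varepsilon$ with probability at least $1-3\delta/5$.

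*Proof.* The cost follows from Lemma 6. Suppose all subroutines succeed. Admissibility and Lemma 7(iv) give $s_{k+1}\le11\eta$. By Lemma 7(ii) and (iii),

$$h(x^+)\le13\eta,\qquad f(x^+)-f^*\le2^{k+2}\eta .$$

If $k\le1$, these bounds and (5) give $\operatorname{err}(x^+)\le15\eta$.

Let $k\ge2$. Since $k-2<\kappa(4)$, we have $s_{k-2}>4\eta$. Lemma 7(i) gives $h(x^-)>3\eta$, so $\rho>2\eta$. Therefore $\alpha=16\eta/(\rho+14\eta)$, which is equivalent to

$$16\eta(1-\alpha)=\alpha(\rho-2\eta).$$

By Lemma 7(iii), $f(x^-)-f^*\le-2^{k-2}(\rho-2\eta)$. Convexity now gives

$$f(\hat x)-f^*\le2^{k-2}\big[16\eta(1-\alpha)-\alpha(\rho-2\eta)\big]=0,$$

$$h(\hat x)\le\alpha(\rho+\eta)+13\eta\le29\eta .$$

By (5), $g_+(\hat x)\le31\eta=\varepsilon$. ∎

It remains to find an admissible index with failure probability at most $\delta/5$. The total failure probability, including Section 3.1, is then at most $\delta$.

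## 5. Finding the scale by noisy search

Let $\ell\le r$ be unknown elements of $\{0,\dots,K\}$. A query at $k$ is answered "up" or "down". The answer is *wrong* if it is "down" with $k<\ell$, or "up" with $k>r$. Answers at $k\in[\ell,r]$ are unrestricted.

**Lemma 9.** Let $\beta\ge1$, $\delta'\in(0,1)$ and $\nu=\beta^{-1}\log(1/\delta')$. Suppose each answer is wrong with probability at most $e^{-16\beta}$, given the past. There is a procedure that makes at most $36\log(K+3)+\nu+1$ queries and has the following property. With probability at least $1-\delta'$, it makes at most $36\log(r+4)+\nu+1$ queries and returns $\hat k\in[\ell-1,r+1]$.

*Proof.* Start with weights $w(k)=1/((k+1)(k+2))$ on $\{0,\dots,K\}$. Their sum is at most 1. In round $t$, query a weighted median $k_t$, so that each of the sets $\{k\le k_t\}$ and $\{k\ge k_t\}$ carries at least half the total weight. After "up", halve the weights of all $k\le k_t$. After "down", halve the weights of all $k\ge k_t$.

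Let $\hat k_T$ be the lower median of $k_1,\dots,k_T$. Stop and return $\hat k_T$ as soon as

$$T>36\log(\hat k_T+3)+\nu. \tag{7}$$

The deterministic bound on the number of queries follows from $\hat k_T\le K$.

*Wrong answers.* Let $E_T$ be the number of wrong answers in the first $T$ rounds. Since $1+e^{-16\beta}e^{16\beta}\le e^\beta$, the process $\exp(16\beta E_T-\beta T)$ is a nonnegative supermartingale. By Ville's maximal inequality, with probability at least $1-\delta'$,

$$E_T\le(T+\nu)/16\quad\text{for all }T. \tag{8}$$

Assume this event.

*Queries outside the target.* Fix $0\le j<\ell$, and let $J$ be the number of rounds $t\le T$ with $k_t<j$. Consider the ratio $\Psi=\sum_{k<j}w(k)/w(j)$. Initially $\Psi\le(j+2)^2$. It changes as follows.

* A query at $k_t>j$, or an "up" at $k_t=j$, leaves $\Psi$ unchanged.
* A "down" at $k_t\le j$ is wrong, and at most doubles $\Psi$.
* An "up" at $k_t<j$ removes at least a quarter of the total weight, all of it from indices below $j$. It therefore multiplies $\Psi$ by at most $3/4$.

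At the start of any round with $k_t<j$, the indices below $j$ carry at least half the weight, so $\Psi\ge1$. If $J\ge1$, apply this to the last such round:

$$1\le(j+2)^2\,(3/4)^{J-1-E_T}\,2^{E_T}.$$

Taking logarithms and using (8),

$$J\le1+7\log(j+2)+4E_T\le9\log(j+2)+(T+\nu)/4. \tag{9}$$

For $r<j\le K$, the same argument with $\Psi=\sum_{k>j}w(k)/w(j)$ shows that (9) also bounds the number of rounds with $k_t>j$.

*Conclusion.* If $\hat k_T\le\ell-2$, use (9) with $j=\hat k_T+1$ and $J\ge T/2$. This gives $T\le36\log(\hat k_T+3)+\nu$. If $\hat k_T\ge r+2$, use $j=r+1$ to get $T\le36\log(r+3)+\nu$. In both cases (7) fails, so the returned index lies in $[\ell-1,r+1]$.

Finally, once $T>36\log(r+4)+\nu$, the second case is impossible. Then $\hat k_T\le r+1$, and (7) holds. ∎

**Proof of Theorem 2.** Put $\beta=\log(em)$. To answer a query at $k$, compute $x=\mathrm{Solve}(k)$ and $\rho=\mathrm{Viol}(x)$, each with failure probability $e^{-16\beta}/2$. Answer "up" if $\rho>8\eta$, and "down" otherwise. A query costs $O(\beta/\eta^2)$ calls.

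Take $\ell=\kappa(10)$ and $r=\kappa(5)$, and suppose both subroutines succeed.

* If $k<\ell$, then $s_k>10\eta$, and Lemma 7(i) gives $\rho>8\eta$.
* If $k>r$, then $r<K$ and $s_{k-1}\le s_r\le5\eta$. Lemma 7(ii) gives $\rho\le8\eta$.

So Lemma 9 applies with $\delta'=\delta/5$. On its success event,

$$\kappa(10)-1\le\hat k\le\kappa(5)+1, \tag{10}$$

and $\hat k$ is admissible. Return $\mathrm{Finish}(\hat k)$.

On the same event, the search uses $O(\eta^{-2}[\beta\log(r+4)+\log(1/\delta)])$ calls. Lemma 7(iv) gives $\log(r+4)=O(\operatorname{LL}(\min\{\Lambda,1/\varepsilon\}))$. The bound with $K$ in place of $r$ always holds. Adding the costs of Section 3.1 and Proposition 8 proves (2). ∎

Lemma 6, Lemma 7(i)–(ii) and the derivation of (10) use neither feasibility nor (5). They therefore also apply to an empirical problem, which may be infeasible.

## 6. Finding the scale from one batch of samples

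We now prove Theorem 1(a). Set

$$L=\log(40(m+1)/\delta),\qquad n=\lceil(114/\eta)^2L\rceil,\qquad\gamma=\sqrt{L/n},$$

and draw fresh samples $\xi_1,\dots,\xi_n$.

### 6.1 The empirical problem

To handle heavy tails while preserving convexity, replace each $G_i$ by its Lipschitz envelope

$$\tilde G_i(x,\xi)=\inf_{z\in X}\{G_i(z,\xi)+\|x-z\|/\gamma\}.$$

This function is convex and $(1/\gamma)$-Lipschitz on $\mathbb R^d$. For $x\in X$, the subgradient inequality and $\operatorname{diam}X\le2$ give

$$0\le G_i(x,\xi)-\tilde G_i(x,\xi)\le2\big(N(x,\xi)-1/\gamma\big)_+\le\gamma N(x,\xi)^2/2. \tag{11}$$

If $N(x,\xi)\le1/\gamma$, the affine minorant of $G_i$ at $x$ is $(1/\gamma)$-Lipschitz, so it also supports $\tilde G_i$ at $x$. In every case, then, $\tilde G_i$ has a subgradient at $x$ of norm at most $\min\{N(x,\xi),1/\gamma\}$.

Define

$$\Delta_i(x,\xi)=\tilde G_i(x,\xi)-\tilde G_i(x_0,\xi),\qquad B(x,\xi)=\min\big\{1/\gamma,\ \max\{N(x,\xi),N(x_0,\xi)\}\big\}.$$

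The subgradient inequalities at $x$ and $x_0$, together with (11) and (A2), give

$$|\Delta_i(x,\xi)|\le B(x,\xi),\qquad\mathbb EB(x,\xi)^2\le2,\qquad|\mathbb E\Delta_i(x,\xi)-g_i(x)+g_i(x_0)|\le\gamma/2. \tag{12}$$

The empirical objective and violation are

$$\hat f(x)=\frac1n\sum_t\Delta_0(x,\xi_t),\qquad\hat h(x)=\max\Big\{0,\ \max_{1\le i\le m}\Big(b_i+\frac1n\sum_t\Delta_i(x,\xi_t)\Big)\Big\}.$$

Let $\hat q(\lambda)=\min_X(\hat f+\lambda\hat h)$. Define $\hat s_j$ and $\hat\kappa$ from $\hat q$ as in Section 3.3. Since $\hat q$ is concave, $\hat s_j$ is nonincreasing in $j$ for every realization of the samples.

**Lemma 10.** For each fixed $\lambda\ge1$, with probability at least $1-2e^{-L}$,

$$|\hat q(\lambda)-q(\lambda)|\le38\gamma\lambda\le\lambda\eta/3 .$$

*Proof.* On $X\times Y$, put

$$\Phi(x,y,\xi)=\Delta_0(x,\xi)/\lambda+\sum_{i=1}^my_i(b_i+\Delta_i(x,\xi)).$$

Let $\hat\Phi$ be its sample average. The function $\mathbb E\Phi$ is continuous, convex in $x$ and affine in $y$. It therefore has a saddle point $(x^\circ,y^\circ)$, with value $v$. By (12), $|\mathbb E\Phi-\mathcal L_\lambda|\le\gamma$, so $|v-q(\lambda)/\lambda|\le\gamma$. Also,

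$$\min_x\hat\Phi(x,y^\circ)\le\hat q(\lambda)/\lambda\le\max_y\hat\Phi(x^\circ,y). \tag{13}$$

Let $\psi(z,\xi)$ be either $\Phi(z,y^\circ,\xi)$ on $Z=X$, or $-\Phi(x^\circ,z,\xi)$ on $Z=Y$. Write $\bar\psi=\mathbb E\psi$. We claim that, with probability at least $1-e^{-L}$,

$$\min_z\frac1n\sum_t\psi(z,\xi_t)\ge\min_z\bar\psi(z)-37\gamma. \tag{14}$$

In the two cases, $\min\bar\psi$ equals $v$ and $-v$ respectively. So (13) and (14) prove the lemma.

To prove (14), note that $\psi$ is convex in $z$. Both $|\psi|$ and the norm of a subgradient are at most $Q=1+2B$, where $B$ is evaluated at $(z,\xi)$ in the first case and at $(x^\circ,\xi)$ in the second. We have $Q\le3/\gamma$ and $\mathbb EQ^2\le16$.

For the analysis only, run mirror descent on $\psi(\cdot,\xi_1),\dots,\psi(\cdot,\xi_n)$ with a measurable choice of these subgradients. Let $Q_t$ be the value of $Q$ at step $t$. By (3) and convexity, for all $z$,

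$$\gamma\sum_t\psi(z,\xi_t)\ge\gamma\sum_t\bar\psi(z_t)-L-\sum_tW_t,\qquad W_t=\tfrac12\gamma^2Q_t^2+\gamma\big(\bar\psi(z_t)-\psi(z_t,\xi_t)\big).$$

The point $z_t$ depends only on earlier samples. Hence $W_t\le9/2+6$, $\mathbb E_tW_t\le8\gamma^2$ and $\mathbb E_tW_t^2\le72\gamma^2+32\gamma^2$. By (4) with $b=12$, we have $\sum_tW_t\le36L$ with probability at least $1-e^{-L}$. Dividing by $\gamma n$ gives (14). ∎

### 6.2 Proof of Theorem 1(a)

The indices $j_1=\kappa(11)-1$ and $j_2=\kappa(4)$ do not depend on $\xi_1,\dots,\xi_n$. Apply Lemma 10 at $\lambda_j$ and $\lambda_{j+1}$ for $j\in\{j_1,j_2\}$, omitting $j_1$ if it equals $-1$. These are at most four values of $\lambda$. With probability at least $1-8e^{-L}\ge1-\delta/10$,

$$|\hat s_j-s_j|\le\eta/3+2\eta/3=\eta\qquad\text{for these }j .$$

If $j_1\ge0$, then $s_{j_1}>11\eta$, so $\hat s_{j_1}>10\eta$. Monotonicity of $\hat s$ gives $\hat\kappa(10)\ge\kappa(11)$. This inequality is trivial if $j_1=-1$. Likewise, $s_{j_2}\le4\eta$ gives $\hat s_{j_2}\le5\eta$, so $\hat\kappa(5)\le\kappa(4)$. Thus every integer $k\ge0$ with

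$$\hat\kappa(10)-1\le k\le\hat\kappa(5)+1 \tag{15}$$

is admissible.

Take $k=\hat\kappa(8)$, which is determined by deterministic convex programs built from the stored samples. Return $\mathrm{Finish}(k)$. The initial estimates, the stored batch and $\mathrm{Finish}$ together use $O((1+\sigma^2)\eta^{-2}\log(m/\delta))$ samples. The failure probability is at most $\delta/5+\delta/10+3\delta/5<\delta$. ∎

**First-order implementation when $N\le1$.** In this case $\tilde G_i=G_i$ on $X$, because $\gamma\le1$. The uniform distribution on the stored samples satisfies (A2). Run the search of Section 5 on the empirical problem, with $\delta'=\delta/10$, drawing from this distribution at each call. By (10), it returns an index satisfying (15) with probability at least $1-\delta/10$. It uses no new samples, and its number of calls is bounded by (2) with $\Lambda=\infty$. The total failure probability is at most $\delta$. This proves the claim made after Theorem 2.

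## 7. Lower bounds and anytime guarantees

All lower-bound instances have $X=[0,1]$, $x_0=0$, $V(x,z)=(x-z)^2/2$ and $G_0(x,\xi)=-x$. They satisfy (A1)–(A3) with $N\le1$. The method may be randomized, may know the functions $G_i$, and may observe each sample in full. The Gaussian families are used only when $\sigma>0$.

### 7.1 Proof of Theorem 1(b) and Corollary 4

Let $\varepsilon\le1/32$ and $\theta=4\varepsilon$. Let $\xi$ have independent coordinates $\xi^1,\dots,\xi^m$. Consider two families, each with a noise scale $\tau$:

* $G_i(x,\xi)=\xi^ix$, with $\xi^i\in\{-1,1\}$ and $\tau=1$;
* $G_i(x,\xi)=\theta(x-1)+\xi^i$, with $\xi^i$ Gaussian of variance $\sigma^2$ and $\tau=\sigma$.

Under $P_0$, all coordinates have mean zero. Under $P_i$, coordinate $i$ has mean $\theta$ and the others have mean zero. In both families, $\operatorname{err}(x)=1-x$ under $P_0$, and $\operatorname{err}(x)=\theta x$ under each $P_i$ with $i\ge1$.

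Let $\hat x$ be computed from $n$ samples, and let $A=\{\hat x\le1/2\}$. Suppose that

$$P_0(A)\le p\le1/16,\qquad P_i(A)\ge1/2\quad(i=1,\dots,m). \tag{16}$$

Let $D_i$ be the likelihood ratio of $P_i$ to $P_0$ on the $n$ samples. Under $P_0$, the $D_i$ are independent with mean 1. Their second moment is $(1+\theta^2)^n$ in the first family and $e^{n\theta^2/\sigma^2}$ in the second. In both families it is at most $e^{n\theta^2/\tau^2}$. With $\bar D=m^{-1}\sum_iD_i$, the Cauchy–Schwarz inequality gives

$$\frac7{16}\le\mathbb E_{P_0}[(\bar D-1)\mathbf 1_A]\le\sqrt{\frac pm\,e^{n\theta^2/\tau^2}} .$$

Since $m/p\ge16$, it follows that $e^{n\theta^2/\tau^2}\ge m/(6p)\ge(m/p)^{1/3}$. Using the family with the larger $\tau$,

$$n\ge\frac{\max\{1,\sigma^2\}}{48\,\varepsilon^2}\log\frac mp. \tag{17}$$

A method with the guarantee of Theorem 1 satisfies (16) with $p=\delta$. This proves Theorem 1(b).

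If instead $\mathbb E\operatorname{err}(\hat x)\le\varepsilon$ on all instances, Markov's inequality gives (16) with $p=2\varepsilon$. Then (17) is the lower bound of Corollary 4. For the upper bound, note that $\operatorname{err}\le2$ on $X$ for every instance. Apply Theorem 1(a), or Theorem 2 for fixed $m$, with accuracy $\varepsilon/3$ and failure probability $\varepsilon/3$. ∎

### 7.2 Proof of Theorem 3

**(a)** For $k=1,2,\dots$, run the method of Theorem 2 with accuracy $2^{-k}$ and failure probability $\delta/(k(k+1))$. Pad run $k$ so that it takes exactly

$$T_k=\big\lceil CS^24^k\big(\log(2m)\log(k+2)+\log(1/\delta)\big)\big\rceil\ge4^k$$

calls. Let $\hat x_n$ be the output of the last completed run, or $x_0$ if there is none. Note that $\operatorname{err}(x_0)\le1$.

With probability at least $1-\delta$, all runs succeed. If exactly $k\ge0$ runs are complete after $n\ge1$ calls, then $\operatorname{err}(\hat x_n)\le2^{-k}$ and $4^k\le n\le3T_{k+1}$. The lower bound on $n$ gives $\log(k+3)=O(\operatorname{LL}(n))$. The upper bound on $n$ then gives the stated bound on $2^{-k}$.

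**(b)** For $t\in[0,1/2]$, define an instance with law $P_t$ in either of two families:

* $G_1(x,\xi)=((1+\xi)x-1)/2$, with $\xi\in\{-1,1\}$ of mean $t/(1-t)$, and $\tau=1/2$;
* $G_1(x,\xi)=x-1+\xi$, with $\xi$ Gaussian of mean $t$ and variance $\sigma^2$, and $\tau=\sigma$.

In both families, the optimal solution is $1-t$, and $|1-x-t|\le2\operatorname{err}(x)$. The likelihood ratio of $P_t$ to $P_0$ on $n$ samples has second moment at most $e^{nt^2/\tau^2}$ under $P_0$.

Suppose that $\limsup_n\varepsilon_n\sqrt{n/\log\log n}<\tau/9$. Put

$$n_k=100^k,\qquad d_k=\frac\tau3\sqrt{\frac{\log k}{n_k}},\qquad\hat t_k=1-\hat x_{n_k}.$$

There is a $k_0\ge2$ such that, for all $k\ge k_0$,

$$2\varepsilon_{n_k}\le d_k,\qquad3d_k\le1/2,\qquad d_{k+1}<d_k/3 .$$

Let $A_k$ be the event that $k$ is the first index $j\ge k_0$ with $\hat t_j\ge2d_j$. These events are disjoint. Each $A_k$ depends only on the first $n_k$ samples and the method's own randomness.

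Take $t=3d_k$. With $P_t$-probability at least $1/2$, we have $|\hat t_j-t|\le d_j$ for all $j\ge k_0$. On that event, $\hat t_k\ge2d_k$, while $\hat t_j\le3d_k+d_j<2d_j$ for $k_0\le j<k$. Hence $P_t(A_k)\ge1/2$. By the Cauchy–Schwarz inequality,

$$\tfrac14\le P_0(A_k)\,e^{9n_kd_k^2/\tau^2}=k\,P_0(A_k).$$

Thus $\sum_kP_0(A_k)=\infty$, which contradicts disjointness. The limit superior is therefore at least $\max\{1/2,\sigma\}/9\ge S/27$. ∎

## References

[1] G. Lan and Z. Zhou. Algorithms for stochastic optimization with function or expectation constraints. *Comput. Optim. Appl.* 76, 2020. Corrected version: arXiv:1604.03887.

[2] Z. Luo, A. Upadhyay, M. B. Sahin, S. B. Moon, A. Makur and A. Hashemi. Unified high-probability analysis of stochastic variance-reduced estimation. arXiv:2605.15388, 2026.

[3] H. Yu, M. J. Neely and X. Wei. Online convex optimization with stochastic constraints. *NeurIPS*, 2017.

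[4] D. Boob, Q. Deng and G. Lan. Stochastic first-order methods for convex and nonconvex functional constrained optimization. *Math. Program.* 197, 2023.

[5] Q. Lin, S. Nadarajah, N. Soheili and T. Yang. A data efficient and feasible level set method for stochastic convex optimization with expectation constraints. *J. Mach. Learn. Res.* 21, 2020. arXiv:1908.03077.

[6] K. Yu, J. Lee and D. Lee. Constrained online convex optimization without Slater's condition. arXiv:2606.31480, 2026.

[7] V. Aggarwal. Constrained online learning with noisy constraint values. arXiv:2609.06921, 2026.

[8] A. Nemirovski, A. Juditsky, G. Lan and A. Shapiro. Robust stochastic approximation approach to stochastic programming. *SIAM J. Optim.* 19, 2009.

[9] A. Nazin, A. Nemirovsky, A. Tsybakov and A. Juditsky. Algorithms of robust stochastic optimization based on mirror descent method. *Autom. Remote Control* 80, 2019.

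[10] A. Nemirovski and D. Yudin. *Problem Complexity and Method Efficiency in Optimization*. Wiley, 1983.

[11] M. Burnashev and K. Zigangirov. An interval estimation problem for controlled observations. *Probl. Inf. Transm.* 10, 1974.

[12] R. Karp and R. Kleinberg. Noisy binary search and its applications. *SODA*, 2007.

[13] K. Jain and V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *J. ACM* 48, 2001.

[14] Y. Carmon and O. Hinder. Making SGD parameter-free. *COLT*, 2022.

[15] J. Lawrence, A. Kalinsky, H. Bradfield, Y. Carmon and O. Hinder. The sample complexity of parameter-free stochastic convex optimization. arXiv:2506.11336, 2025.

[16] V. Guigues, A. Juditsky and A. Nemirovski. Non-asymptotic confidence bounds for the optimal value of a stochastic program. *Optim. Methods Softw.* 32, 2017.

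[17] R. H. Farrell. Asymptotic behavior of expected sample size in certain one sided tests. *Ann. Math. Statist.* 35, 1964.
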